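\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of the sharp bound for moments of isotropic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17, 52C35; Secondary 42C15}
\keywords{isotropic measure, projective code, equiangular lines, frame energy}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Glazyrin's upper bound for the $q$-th moment, $1\leq q\leq 2$, of a real, complex, or quaternionic isotropic measure, including the case of equality. The proof uses only Taylor's formula and the inequalities of Cauchy--Schwarz, Jensen, and Bernoulli.
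\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be one of $\mathbb{R}$, $\mathbb{C}$, $\mathbb{H}$. A finite set of lines in $K^d$ is called a \textit{projective code}. One wants to spread a given number of lines as evenly as possible, either by maximizing the smallest angle \cite{con96,coh16} or by minimizing an energy. The standard tool for such problems is linear programming, developed for spherical codes by Delsarte, Goethals, and Seidel \cite{del77} and for energies by Yudin \cite{yud92}.

In \cite{buk20}, Bukh and Cox obtained packing bounds for lines from an upper bound for the first moment $\E_{x,y\sim\mu}|\ip xy|$ of a real or complex isotropic measure $\mu$. Another proof of their packing bound is due to Magsino, Mixon, and Parshall \cite{mag19}. Der\k{e}gowska and Lewandowska \cite{der23} streamlined the argument of Bukh and Cox and deduced the estimate for projection constants stated by K\"onig and Tomczak-Jaegermann \cite{kon94}. Further proofs and refinements appear in \cite{kob25,siv26,der26}. All these bounds concern the first moment.

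Settling a conjecture from \cite{buk20}, Glazyrin \cite[Theorem 4]{gla19} proved that for every $q\in[1,2]$ and every isotropic measure $\mu$ in $K^d$,
$$\E_{x,y\sim\mu}|\ip xy|^q\leq \beta^q+\frac{1-\beta^q}{M},\qquad\text{where}\quad \beta^2=\frac1{d+2/\dim_{\mathbb{R}}K},\quad M=d+\binom d2\dim_{\mathbb{R}}K.$$
For $q<2$, equality holds only for uniform distributions over $M$ equiangular lines. To our knowledge, his is the only proof of the full statement. It passes to finitely supported measures and derives a linear programming bound from the positive definiteness of zonal spherical functions. It then expands a Hermite interpolant in a basis adapted to these functions by solving a linear system, and verifies the signs of the three coefficients.

We prove the same theorem without zonal functions, discretization, or computing any coefficients. The paper contains two arguments.

\begin{enumerate}
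\item We prove the bound for all $q\in[1,2]$ and all three choices of $K$, and we determine the case of equality (Theorem \ref{thm:main}). Unit vectors are handled by Taylor's formula and by completing a square. The lengths of vectors are then absorbed by Bernoulli's inequality.

\item For $q=1$, we give a still shorter proof of the bound, in which vectors are not normalized at all (Subsection \ref{subsect:first}). It is not needed for Theorem \ref{thm:main}.
\end{enumerate}

Several ideas come from earlier work. Lemma \ref{lem:trace} is a variant of the trace--rank inequality behind the Welch bound \cite{wel74}. Applying that inequality to the kernel $|\ip uv|^2-\beta^2$ on unit vectors is the idea of Bukh and Cox. The majorant in Lemma \ref{lem:unit} is Glazyrin's interpolant, written in a form that needs no expansion. The weights $|x|^q$ and the symmetrization in (\ref{eqn:second}) are from \cite{buk20,gla19}. The new points are the direct proof of Lemma \ref{lem:trace}, which allows vectors of any length, the last step of (\ref{eqn:second}), which makes the verification of signs unnecessary, and the weights in Subsection \ref{subsect:first}.

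Section \ref{sect:setup} fixes the notation, and Section \ref{sect:moments} contains the proofs. In Section \ref{sect:energy}, we recall how the energy bound for projective codes follows. Section \ref{sect:disc} comments on the scope of the method.

\section{Projective simplices and isotropic measures}\label{sect:setup}

We keep the notation of \cite{coh16,gla19}. Scalars act on $K^d$ from the right, and $\ip xy=x^*y$. Hermitian $d\times d$ matrices over $K$ form a real Euclidean space $\mathcal{H}(K^d)$ of dimension $M$ with the inner product $\ip AB=\operatorname{Re}\operatorname{Tr}(AB)$. The matrices $\Pi(x)=xx^*$ satisfy
$$\ip{\Pi(x)}{\Pi(y)}=|\ip xy|^2,\qquad \ip{\Pi(x)}{I_d}=|x|^2.$$

A Borel probability measure $\mu$ in $K^d$ is \textit{isotropic} if $\E_{y\sim\mu}\Pi(y)=\frac1dI_d$. Taking inner products with $I_d$ and with $\Pi(x)$, we get
\begin{equation}\label{eqn:iso}
\E_{y\sim\mu}|y|^2=1,\qquad \E_{y\sim\mu}|\ip xy|^2=\frac{|x|^2}d\quad\text{for all }x\in K^d.
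\end{equation}

A \textit{maximal simplex} is a set of $M$ distinct lines $x_1K,\ldots,x_MK$, $|x_i|=1$, such that $|\ip{x_i}{x_j}|$ takes a single value for $i\neq j$. A measure is \textit{uniformly distributed} over this simplex if it is concentrated on unit vectors and gives mass $\frac1M$ to each of the lines. The distribution among unit vectors of one line is arbitrary, since it affects neither isotropy nor moments.

We write $C_q=\beta^q+\frac{1-\beta^q}M$ for the claimed bound. If $\kappa=2/\dim_{\mathbb{R}}K$, then $\beta^2=\frac1{d+\kappa}$ and $M=\frac{d(d+\kappa-1)}{\kappa}$, so
\begin{equation}\label{eqn:const}
C_2=\beta^2+\frac{1-\beta^2}M=\frac1{d+\kappa}+\frac{\kappa}{d(d+\kappa)}=\frac1d.
\end{equation}

\section{Upper bounds for moments}\label{sect:moments}

In this section, we first bound the $q$-th moment of an arbitrary distribution of unit vectors in terms of its second moment. Then we apply this bound to the directions of an isotropic measure.

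\subsection{Unit vectors}

\begin{lem}\label{lem:trace}
Let $X,Y$ be independent identically distributed random vectors in an $M$-dimensional real Euclidean space, with $\E|X|^2<\infty$. Then for any $b\geq0$,
$$\E(\ip XY-b)^2\geq\frac{(\E|X|^2-b)^2}{M}.$$
\end{lem}

\begin{proof}
Choose orthonormal coordinates in which $\E X$ lies on the first axis, and let $a_i=\E X_i^2$. Then $\E\ip XY=(\E X_1)^2\leq a_1$ and $\E\ip XY^2=\sum_{i,j}(\E X_iX_j)^2\geq\sum_ia_i^2$. Hence, by Cauchy--Schwarz,
\[\E(\ip XY-b)^2\geq(a_1-b)^2+a_2^2+\ldots+a_M^2\geq\frac{(a_1+\ldots+a_M-b)^2}M.\qedhere\]
\end{proof}

\begin{lem}\label{lem:unit}
Let $u,v$ be independent identically distributed random unit vectors in $K^d$, and let $t=|\ip uv|$. Then for $q\in(0,2)$,
$$\E t^q\leq C_q+\frac q2\beta^{q-2}\left(\E t^2-\frac1d\right).$$
If equality holds, then $t\in\{\beta,1\}$ almost surely.
\end{lem}

\begin{proof}
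Put $r=\frac q2$ and $b=\beta^2$. By Taylor's formula, the gap between $s^r$, $s\geq0$, and its tangent line at $b$ is
$$D(s)=b^r+rb^{r-1}(s-b)-s^r=(s-b)^2\int_0^1\frac{r(1-r)(1-\tau)}{((1-\tau)b+\tau s)^{2-r}}\,d\tau.$$
The integral strictly decreases in $s$. Thus $D(s)\geq D(1)\frac{(s-b)^2}{(1-b)^2}$ on $[0,1]$, with equality only at $s=b$ and $s=1$. Lemma \ref{lem:trace} for $X=\Pi(u)$, $Y=\Pi(v)$ says that $\E(t^2-b)^2\geq\frac{(1-b)^2}M$. Since $D(1)>0$, we obtain $\E D(t^2)\geq \frac{D(1)}M$, that is,
$$\E t^q\leq b^r+\frac{1-b^r}M+rb^{r-1}\left(\E t^2-b-\frac{1-b}M\right).$$
By (\ref{eqn:const}), this is the required inequality.
\end{proof}

\subsection{Isotropic measures}

\begin{theorem}[Glazyrin]\label{thm:main}
Let $q\in[1,2]$ and let $\mu$ be an isotropic measure in $K^d$. Then
$$\E_{x,y\sim\mu}|\ip xy|^q\leq \beta^q+\frac{1-\beta^q}M.$$
For $q<2$, equality holds if and only if a maximal simplex exists and $\mu$ is uniformly distributed over such a simplex.
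\end{theorem}

\begin{proof}
For $q=2$, both sides equal $\frac1d$ by (\ref{eqn:iso}) and (\ref{eqn:const}). Let $q<2$ and $m=\E_{x\sim\mu}|x|^q$. By Jensen's inequality, $0<m\leq1$, and $m=1$ exactly when $|x|=1$ almost surely. This settles the case $d=1$, where the moment is $m^2$ and $M=C_q=1$. Assume $d\geq2$, so that $\beta^{-2}\leq d+2\leq2d$.

Let $u,v$ be the directions $\frac x{|x|},\frac y{|y|}$ of two independent vectors with the distribution $\frac1m|x|^q\,d\mu(x)$, and let $t=|\ip uv|$. The $q$-th moment of $\mu$ is then $m^2\,\E t^q$. Integrating over nonzero vectors, we have
\begin{equation}\label{eqn:second}
\begin{split}
m^2\,\E t^2&=\iint|x|^{q-2}|y|^{q-2}|\ip xy|^2\,d\mu(x)d\mu(y)\\
&\leq\iint|x|^{2q-4}|\ip xy|^2\,d\mu(x)d\mu(y)=\frac1d\int|x|^{2q-2}\,d\mu(x)\leq\frac{m^{2-2/q}}d.
\end{split}
\end{equation}
Here we used $2|x|^{q-2}|y|^{q-2}\leq|x|^{2q-4}+|y|^{2q-4}$ and symmetry, then (\ref{eqn:iso}), and then Jensen's inequality for the exponent $2-\frac2q\in[0,1)$. So $\E t^2\leq\frac\lambda d$, where $\lambda=m^{-2/q}\geq1$. Now Lemma \ref{lem:unit} with $\beta^{-2}\leq2d$, the inequality $\beta^q<C_q$, and Bernoulli's inequality give, in turn,
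\begin{equation}\label{eqn:final}
\E t^q\leq C_q+q\beta^q(\lambda-1)\leq C_q\bigl(1+q(\lambda-1)\bigr)\leq C_q\lambda^q=\frac{C_q}{m^2}.
\end{equation}
This proves the bound.

Suppose that equality holds. The second inequality in (\ref{eqn:final}) forces $\lambda=1$, so $\mu$ is concentrated on unit vectors and is the distribution of $u$. By Lemma \ref{lem:unit}, $|\ip xy|\in\{\beta,1\}$ almost surely, and the value $1$ means that $y\in xK$. For $\mu$-almost every $x$, (\ref{eqn:iso}) therefore reads
$$\beta^2+(1-\beta^2)\mu(xK)=\frac1d,$$
and $\mu(xK)=\frac1M$ by (\ref{eqn:const}). Hence $\mu$ is concentrated on $M$ lines of mass $\frac1M$ each. Every pair of them has positive probability, so $|\ip xy|=\beta$ for unit vectors on any two distinct lines. These lines form a maximal simplex.

For the converse we use Gerzon's argument (see \cite{lem73}). Let $\mu$ be uniformly distributed over a maximal simplex with $|\ip{x_i}{x_j}|=\alpha<1$ for $i\neq j$. The matrices $\Pi(x_i)$ have the nonsingular Gram matrix $(1-\alpha^2)I_M+\alpha^2J_M$, where $J_M$ is the all-ones matrix, so they form a basis of $\mathcal{H}(K^d)$. Put $c=\alpha^2+\frac{1-\alpha^2}M$. Both $\frac1M\sum_i\Pi(x_i)$ and $cI_d$ have inner product $c$ with every element of this basis, so they coincide. Taking traces gives $c=\frac1d$. Thus $\mu$ is isotropic, $\alpha=\beta$ by (\ref{eqn:const}), and the $q$-th moment of $\mu$ is $C_q$.
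\end{proof}

\subsection{A shortcut for the first moment}\label{subsect:first}

For $q=1$, the bound follows from Lemma \ref{lem:trace} alone. Let $w(x)=(|x|^2+\beta)^{-1}$. By Cauchy--Schwarz, $(|\ip xy|+\beta)^2\,w(x)w(y)\leq1$. Hence, with all expectations taken over $\mu$,
$$\E(|\ip xy|-\beta)^2\geq\E\, w(x)w(y)(|\ip xy|^2-\beta^2)^2\geq\frac{\bigl(\E\, w(x)(|x|^4-\beta^2)\bigr)^2}M=\frac{(1-\beta)^2}M.$$
The second inequality is Lemma \ref{lem:trace} for $X=\Pi(x)$, where the distribution of $x$ is proportional to $w\,d\mu$. The lemma applies because $w(x)|x|^4\leq|x|^2$, and the normalizing constant cancels. The left-hand side equals $\frac1d-2\beta\,\E|\ip xy|+\beta^2$, so (\ref{eqn:const}) gives $\E|\ip xy|\leq\beta+\frac{1-\beta}M$.

\section{Energies of projective codes}\label{sect:energy}

The main application of Theorem \ref{thm:main} is the following bound \cite[Theorem 8]{gla19}. When $A$ is the Gram matrix of $N$ unit vectors spanning $K^d$, it estimates the $p$-frame energy of the corresponding code. We include the deduction, which is the duality argument of \cite{buk20,gla19}.

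\begin{corollary}
Let $A\in K^{N\times N}$ have rank $d<N$ and unit diagonal. Let $p\geq2$ and $\frac1p+\frac1q=1$. Then
$$\Bigl(\sum_{i\neq j}|A_{ij}|^p\Bigr)^{\frac1p}\geq\frac N{(N^2C_q-N)^{\frac1q}},$$
where $C_q$ is computed for the dimension $N-d$.
\end{corollary}

\begin{proof}
Let the columns of $B\in K^{N\times(N-d)}$ be an orthonormal basis of $\ker A$, and let $y_1,\ldots,y_N$ be the columns of $\sqrt{N/(N-d)}\,B^*$. Since $B^*B=I_{N-d}$, the uniform distribution over these vectors is isotropic. In particular, $\sum_i|y_i|^2=N$ and $\sum_i|y_i|^{2q}\geq N$. The diagonal entries of $ABB^*=0$ give $|y_i|^2=-\sum_{j\neq i}A_{ij}\ip{y_j}{y_i}$. Summing over $i$ and using H\"older's inequality and Theorem \ref{thm:main}, we get
\[N\leq\Bigl(\sum_{i\neq j}|A_{ij}|^p\Bigr)^{\frac1p}\Bigl(\sum_{i\neq j}|\ip{y_i}{y_j}|^q\Bigr)^{\frac1q}\leq\Bigl(\sum_{i\neq j}|A_{ij}|^p\Bigr)^{\frac1p}(N^2C_q-N)^{\frac1q}.\qedhere\]
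\end{proof}

\section{Discussion}\label{sect:disc}

We close with two comments on the scope of the proof.

\begin{enumerate}
\item Lemma \ref{lem:unit} shows that the bound of Theorem \ref{thm:main} remains true for $0<q<1$ if the isotropic measure is concentrated on unit vectors. For general measures, we used $q\geq1$ in (\ref{eqn:second}) and (\ref{eqn:final}). We do not know whether this restriction is necessary.

\item The general linear programming bound \cite[Theorem 2]{gla19} allows other potentials and auxiliary polynomials of any degree. Our argument bypasses that bound rather than reproving it. It would be interesting to know whether weights like those of Subsection \ref{subsect:first} are useful for polynomials of higher degree.
\end{enumerate}

\end{document}
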